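\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\epsilon}

\begin{document}
\setlength{\baselineskip}{16pt}

\title[The American put boundary with a high dividend yield]
{Loss and return of convexity for the American put boundary when the dividend yield exceeds the interest rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the exercise boundary of the American put in the Black--Scholes model when the dividend yield $q$ exceeds the interest rate $r>0$. Chen, Cheng and Chadam proved that the boundary is not convex if $q$ is slightly larger than $r$, and numerical evidence has suggested that convexity returns for larger $q$. We prove that it does, and we locate the transition up to an absolute constant, uniformly in all the parameters. Let $\sigma$ be the volatility, $m=\ln(q/r)$ and $\Lambda=2\sigma^{-2}(q-r)\min\{m,\sqrt m\}$. The boundary and its logarithm are strictly convex when $\Lambda\geq 6$, and neither is convex when $\Lambda$ is below a positive absolute constant. For every $q>r$ we also establish a dichotomy: the logarithm of the boundary is either (a) {\it strictly convex}, or (b) {\it convex, then concave, then convex}. The proofs adapt a zero number argument used by Du, Wei and Zhou for a spreading front in a shifting environment.
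\end{abstract}
\maketitle

\section{Introduction}

The holder of an American put may sell an asset for a fixed price $K$ at any moment up to the expiry date. In the Black--Scholes model with interest rate $r>0$, dividend yield $q\geq0$ and volatility $\sigma>0$, the value of this right at time $\tau$ before expiry is
\[
P(\tau,S)=\sup_{0\leq\vartheta\leq\tau}\E\big[e^{-r\vartheta}(K-S_\vartheta)^+\big],\qquad
S_t=Se^{(r-q-\sigma^2/2)t+\sigma W_t},
\]
where $W$ is a standard Brownian motion and $\vartheta$ runs over stopping times. It is optimal to exercise exactly when $S\leq B(\tau)$. No closed formula is known for the free boundary $B$, and its qualitative behavior has been studied at length; see \cite{De} and the references therein. It is smooth for $\tau>0$, and it decreases from $B(0)=K\min\{1,r/q\}$ to the exercise level of the perpetual put.

A basic question is whether $B$ is convex. For $q=0$, Ekstr\"om \cite{Ek} and Chen, Chadam, Jiang and Zheng \cite{CCJZ} proved that $\ln B$, and hence $B$, is convex. The preprint \cite{Liu} deals with the range $q+\sigma^2/2\leq r$. The picture is different when $q>r$. Chen, Cheng and Chadam \cite{CCC} showed that, for fixed $r$ and $\sigma$, convexity fails near expiry if $q-r$ is positive and sufficiently small. Computations reported in Cheng's thesis \cite{Ch} suggest that convexity is restored once $q$ is sufficiently larger than $r$. To our knowledge this has remained unproved. In fact we know of no parameters with $q>r$ for which convexity has been established, and of no bound on the number of times it can be lost.

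In this paper we settle these questions. We assume throughout that
\[
q>r>0.
\]
Our first result shows that only two shapes are possible.

\begin{theo}\label{dich}
Exactly one of the following happens:

\noindent
{\bf (i) Convexity:}\, $\ln B$ is strictly convex on $[0,\infty)$.

\noindent
{\bf (ii) A single concave arc:}\, there exist $0<\tau_1<\tau_2<\infty$ such that $\ln B$ is strictly convex on $[0,\tau_1]$, strictly concave on $[\tau_1,\tau_2]$, and strictly convex on $[\tau_2,\infty)$.
\end{theo}

Up to an absolute constant, the alternative is decided by the number
\begin{equation}\label{Lambda}
\Lambda:=\frac{2(q-r)}{\sigma^2}\,\min\left\{\ln\frac qr,\ \sqrt{\ln\frac qr}\,\right\}.
\end{equation}

\begin{theo}\label{convex}
If $\Lambda\geq6$, then $\ln B$ and $B$ are strictly convex on $[0,\infty)$.
\end{theo}

\begin{theo}\label{nonconvex}
There is an absolute constant $\Lambda_0>0$ such that, if $\Lambda\leq\Lambda_0$, then neither $B$ nor $\ln B$ is convex. In particular, case {\rm(ii)} of Theorem \ref{dich} happens.
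\end{theo}

\begin{remark}
\begin{itemize}
\item[(i)] For fixed $r$ and $\sigma$, Theorem \ref{convex} gives convexity for all large $q$, as predicted in \cite{Ch}. It also gives convexity when $\sigma$ or $r$ is small and the other two parameters are fixed. For instance, it applies when $r=0.01$, $q=0.05$ and $\sigma\leq0.13$.
\item[(ii)] Theorem \ref{nonconvex} shows that the criterion of Theorem \ref{convex} has the correct order over the whole parameter range, including the change from $\ln(q/r)$ to its square root. It also contains the nonconvexity for $q$ close to $r$ found in \cite{CCC}. We do not claim that the constant $6$ is optimal, and we do not prove that the passage from (i) to (ii) takes place at a single critical value of $q$ or $\sigma$.
\item[(iii)] By put--call symmetry (see \cite{De}), $K^2/B$ is the exercise boundary of the American call with interest rate $q$ and dividend yield $r$. So the theorems also describe the logarithm of the call boundary whenever the dividend yield is positive and below the interest rate.
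\end{itemize}
\end{remark}

Our method comes from a problem in ecology. To study a front $x=h(t)$ in an environment shifting at speed $c$, Du, Wei and Zhou \cite{DWZ} compared the solution with waves of speed $c$ which obey the same Stefan condition. Each time the front passes the front of the wave, the difference of the two solutions loses a zero. This controls the sign changes of $h(t)-ct-L$ for constants $L$. Their argument builds on Angenent \cite{Ang} and on \cite{DLZ,GLZ}. The use of level curves and intersection numbers to obtain convexity also has a long history; see Friedman and Jensen \cite{FJ} and Galaktionov and V\'azquez \cite{GV}.

The time derivative of $P$ solves a Stefan problem with variable latent heat, which has an explicit solution for every decreasing straight free boundary. The count of \cite{DWZ} then allows a line to cross the graph of $\ln B$ four times, so it does not give convexity, and it does not bound the number of inflection points. We use instead the fact that the count is \emph{exact} at a point of concavity. No zero can then disappear in the interior, and one particular zero must travel from the strike to the free boundary. Two such journeys turn out to be incompatible, which gives Theorem \ref{dich}. When $\Lambda\geq6$, no such zero can pass the midpoint, which gives Theorem \ref{convex}.

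The paper is arranged as follows. Section 2 contains the Stefan formulation and the properties of the explicit solutions. In Section 3 we carry out the zero number argument and prove Theorem \ref{dich}. Section 4 proves Theorem \ref{convex}. In Section 5 we prove Theorem \ref{nonconvex} by means of a first passage identity.

\section{Preliminary results}

\subsection{Reduction to a Stefan problem}

Set
\[
k=\frac{2r}{\sigma^2},\qquad \ell=\frac{2q}{\sigma^2},\qquad m=\ln\frac\ell k,\qquad D=\ell-k=\ell(1-e^{-m}),
\]
so that $\Lambda=D\min\{m,\sqrt m\}$. We use the variables
\[
t=\frac{\sigma^2\tau}2,\qquad x=\ln\frac{qS}{rK},\qquad s(t)=\ln\frac{B(\tau)}{B(0)},\qquad p(t,x)=\frac{P(\tau,S)}{kK}.
\]
The strike is now at $x=m$, the payoff is $p_0(x)=k^{-1}(1-e^{x-m})^+$, and the free boundary starts from $x=0$. Write
\[
\cL=\partial_x^2-(1+D)\partial_x-k,\qquad \lambda(x)=1-e^x,
\]
\[
g(t,x)=\frac{e^{-x^2/4t}}{\sqrt{4\pi t}},\qquad \Gamma(t,x)=e^{-kt}g\big(t,x-(1+D)t\big).
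\]
Thus $\Gamma$ is the fundamental solution of $\partial_t-\cL$. Let $\gamma$ be the positive root of $\gamma^2-(1+D)\gamma-k=0$, and put
\[
\eps=\gamma-1,\qquad A=1+2\eps-D.
\]
Then $\gamma(\eps-D)=k$ and $\eps(1+\eps-D)=\ell$, which give
\begin{equation}\label{const}
D<\eps<\min\{\ell,\ D+\sqrt\ell\},\qquad 1+D<A<1+2\eps.
\end{equation}

The following facts are known. See \cite{De} for the general theory and the early exercise premium formula \eqref{premium}, \cite{CC,CCC} for the smoothness, and \cite{LV} for the behavior near expiry.

\begin{theo}\label{known}
{\rm (i)} $s\in C([0,\infty))\cap C^\infty((0,\infty))$, $s(0)=0$, $s'<0$ and $s(\infty)=-\ln(1+1/\eps)$. Moreover, $s(t)/\sqrt t$ has a negative limit as $t\to0$.

{\rm (ii)} For $t>0$, the function $p$ is $C^1$ and nondecreasing in $t$. It equals $p_0$ in $\{x\leq s(t)\}$, and in $\{x\geq s(t)\}$ it is a smooth solution of $p_t=\cL p$. Furthermore,
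\begin{equation}\label{premium}
\begin{split}
p(t,x)={}&\int_\R\Gamma(t,x-y)p_0(y)\,dy\\
&+\int_0^t\int_{-\infty}^{s(t-t')}\Gamma(t',x-y)\lambda(y)\,dy\,dt'.
\end{split}
\end{equation}
\end{theo}

Let $v=p_t$. In $\{x>s(t)\}$ the function $w=p-p_0$ satisfies $w_t-\cL w=-\lambda$ near the free boundary, where $w=w_x=0$. Differentiating these two conditions along the boundary, we obtain
\begin{equation}\label{stefan}
\left\{\begin{array}{ll}
v_t=\cL v,& t>0,\ x>s(t),\\[2pt]
v(t,s(t))=0,& t>0,\\[2pt]
v_x(t,s(t))=-s'(t)\lambda(s(t)),\quad& t>0.
\end{array}\right.
\end{equation}
Since $\cL p_0=-\lambda\mathbf 1_{(-\infty,m)}+k^{-1}\delta_m$, differentiation of \eqref{premium} gives, for $t>0$ and $x\in\R$,
\begin{equation}\label{rep}
\begin{split}
v(t,x)={}&\frac1k\Gamma(t,x-m)+\int_0^m\Gamma(t,x-y)(e^y-1)\,dy\\
&-\int_0^t\Gamma\big(t-t',x-s(t')\big)\lambda(s(t'))\,|s'(t')|\,dt'.
\end{split}
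\end{equation}

\begin{lem}\label{initial}
{\rm (i)} $v>0$ in $\{t>0,\ x>s(t)\}$, $v$ is bounded in $\{x\geq m+1\}$, and $v(t,x)\to0$ as $(t,x)\to(0,0)$.

{\rm (ii)} As $t\to0$, $v(t,\cdot)\to v_0:=(e^x-1)\mathbf 1_{(0,m)}$ in $C^1_{loc}\big((0,m)\cup(m,\infty)\big)$.

{\rm (iii)} As $(t,x)\to(0,m)$,
\begin{align*}
v(t,x)&=\frac1k\Gamma(t,x-m)+(e^m-1)\int_{-\infty}^m\Gamma(t,x-y)\,dy+o(1),\\
v_x(t,x)&=\Big(\frac{m-x}{2kt}+O(1)\Big)\Gamma(t,x-m)+O(1).
\end{align*}
\end{lem}

\begin{proof}
We have $v\geq0$, and $v$ is at most the sum of the first two terms of \eqref{rep}. This gives the last two assertions of (i). The last integral in \eqref{rep} is taken against a finite measure located in $\{x\leq0\}$. Hence it tends to $0$ in $C^1_{loc}((0,\infty))$ as $t\to0$. Now (ii) and (iii) follow, after an integration by parts in the second term of \eqref{rep}. The positivity of $v$ follows from (ii) and the strong maximum principle.
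\end{proof}

In Sections 4 and 5 we use the weighted function $u=e^{-\gamma x}v$. It satisfies
\begin{equation}\label{ueq}
u_t=u_{xx}+Au_x\ \mbox{ for } x>s(t),\qquad u(t,s(t))=0.
\end{equation}
We have $e^{-\gamma x}\Gamma(t,x)=g(t,x+At)$, and by \eqref{rep} the initial value of $u$ is the measure
\begin{equation}\label{mu}
\mu=e^{-\eps x}(1-e^{-x})\mathbf 1_{(0,m)}\,dx+M\delta_m,\qquad M:=\frac{e^{-\eps m}}{\ell}.
\end{equation}

We also need Angenent's theorem \cite{Ang}, in the form given in \cite[Lemma 2.2]{DLZ}.

\begin{lem}\label{zero}
Let $\xi_1<\xi_2$ be continuous functions on an open interval. Let $\eta$ be continuous for $\xi_1(t)\leq x\leq\xi_2(t)$, solve $\eta_t=\cL\eta$ for $\xi_1(t)<x<\xi_2(t)$, and never vanish at $x=\xi_1(t)$ or $x=\xi_2(t)$. Then the number $\cZ(t)$ of zeros of $\eta(t,\cdot)$ is finite and nonincreasing. If $\eta(t_0,\cdot)$ has a degenerate zero, then $\cZ(t')>\cZ(t'')$ whenever $t'<t_0<t''$.
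\end{lem}

\subsection{Some auxiliary solutions with a straight free boundary}

For $c>0$, define $\beta>1/2$ and $a>b>0$ by
\[
\beta=\frac{1+D+c}2,\qquad a^2=\beta^2+k,\qquad b^2=a^2-c=(\beta-1)^2+\ell.
\]
For $L\in\R$, we write $\xi=x-L$ and set
\begin{equation}\label{V}
V(x;L,c)=c\,e^{\beta\xi}\,Y,\qquad Y=\frac{\sinh a\xi}a-e^L\,\frac{\sinh b\xi}b.
\end{equation}
Given a line $L(t)=x_0-ct$, we call $V(t,x):=V(x;L(t),c)$ its {\it wave}. The numbers $\beta\pm a$ are the roots of $z^2-(1+D)z-k=cz$, and $\beta\pm b$ are the roots of $z^2-(1+D)z-k=c(z-1)$. Therefore
\begin{equation}\label{wave}
V_t=\cL V\ \mbox{ in }\R^2,\qquad V(t,L(t))=0,\qquad V_x(t,L(t))=c\,\lambda(L(t)).
\end{equation}
So the wave satisfies \eqref{stefan} with $s$ replaced by $L$. Note that $V(t,x)\to\infty$ as $x\to\infty$, locally uniformly in $t$.

For $\xi>0$ we have
\begin{equation}\label{N}
V=c\,e^{\beta\xi}\,\frac{\sinh a\xi}a\,(1-e^{-N}),\qquad N:=n-L,\qquad n:=\ln\frac{b\sinh a\xi}{a\sinh b\xi}.
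\end{equation}
Since $n_\xi=a\coth a\xi-b\coth b\xi>0$, the function $n$ increases from $0$ to $\infty$. Also $\beta+a>\gamma$, with equality in the limit $c\to0$. The next lemma can now be read off from \eqref{N}.

\begin{lem}\label{Vbasic}
{\rm (i)} If $L\leq0$, then $V>0$ on $(L,\infty)$. If $L>0$, then $V$ has exactly one zero in $(L,\infty)$; it is negative before this zero, and $V_x>0$ at the zero.

{\rm (ii)} Wherever $x>L$ and $V>0$, the function $V$ is strictly decreasing in $L$, and
\[
V_x>(\beta+a\coth a\xi)V>\gamma V.
\]
\end{lem}

The following result says that the faster of two waves is the steeper one.

\begin{lem}\label{steep}
Let $c_1>c_2>0$ and $L_1,L_2<0$, and put $V_i=V(\cdot\,;L_i,c_i)$. If $V_1=V_2$ at a point $x>\max\{L_1,L_2\}$, then $V_1'(x)>V_2'(x)$.
\end{lem}

\begin{proof}
For $x>L$ and $L<0$, formulas \eqref{V} and \eqref{N} give
\[
Y_{xx}=\Pi\,Y,\qquad \Pi:=a^2+\frac c{e^N-1}.
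\]
For fixed $x$, $N$ decreases in $L$, so $\Pi$ increases in $L$. We claim that $\Pi$ also increases in $c$. By the product formula for $\sinh$,
\[
n=\sum_{j\geq1}n_j,\qquad n_j=\ln\frac{a^2+(j\pi/\xi)^2}{b^2+(j\pi/\xi)^2}>0.
\]
Using $\partial_ca^2=\beta$, $\partial_cb^2=\beta-1$, $a^2-b^2=c$ and $\beta>1/2$, we find
\[
c\,\partial_cn_j=\beta(1-e^{-n_j})+(1-\beta)(e^{n_j}-1)\leq\sinh n_j.
\]
Since $\sinh$ is superadditive on $[0,\infty)$ and $L<0$, it follows that $c\,\partial_cN\leq\sinh n\leq\sinh N$. Hence
\[
\partial_c\Pi\geq\beta+\frac1{e^N-1}-\frac{e^N\sinh N}{(e^N-1)^2}=\beta-\frac12>0,
\]
as claimed.

Suppose first that $L_1\geq L_2$. Then $\Pi_1>\Pi_2$ on $(L_1,\infty)$. The Wronskian $Y_1'Y_2-Y_1Y_2'$ is nonnegative at $L_1$, and its derivative is $(\Pi_1-\Pi_2)Y_1Y_2>0$. Since also $\beta_1>\beta_2$, we obtain $(V_1/V_2)'>0$ on $(L_1,\infty)$. This proves the lemma in this case.

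When $L_1=L_2$, the quotient $V_1/V_2$ starts from $c_1/c_2>1$, so $V_1>V_2$ on $(L_2,\infty)$. By Lemma \ref{Vbasic}(ii), this inequality persists when $L_1<L_2$. Thus the case $L_1<L_2$ does not occur.
\end{proof}

\section{The dichotomy}

\subsection{Intersections of the free boundary with lines}

We call a line $L(t)=x_0-ct$ with $c>0$ {\it admissible} if its wave $V$ satisfies the following conditions:
\begin{itemize}
\item[(a)] $x_0\notin\{0,m\}$, and $V(0,m)\notin\{0,\ e^m-1\}$;
\item[(b)] $x_0$ is a regular value of $t\mapsto s(t)+ct$ on $(0,\infty)$;
\item[(c)] all the zeros of $V(0,\cdot)+\lambda$ in $(x_0,\infty)$ are simple.
\end{itemize}
For each $c>0$, almost every $x_0$ gives an admissible line. For (a) this holds because $V(0,m)$ is a nonconstant analytic function of $x_0$. For (b) it is Sard's theorem. The same theorem gives (c), because the equation $V(0,x)+\lambda(x)=0$ can be written as
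\[
\frac{1+ce^{\beta\xi}a^{-1}\sinh a\xi}{e^\xi+ce^{\beta\xi}b^{-1}\sinh b\xi}=e^{x_0},\qquad \xi=x-x_0>0.
\]

Fix an admissible line, and define
\[
\chi(t):=\max\{s(t),L(t)\},\qquad \eta:=v-V\ \mbox{ for } x\geq\chi(t).
\]
Let $\cZ(t)$ be the number of zeros of $\eta(t,\cdot)$ in $(\chi(t),\infty)$. A zero is called {\it upward} if $\eta_x>0$ there, and {\it downward} if $\eta_x<0$. Lemmas \ref{initial} and \ref{Vbasic} show that, for $t>0$,
\begin{equation}\label{left}
\eta(t,\chi(t))\ \mbox{ has the sign of }\ L(t)-s(t).
\end{equation}
They also show that $\eta(t,x)<0$ for all large $x$, uniformly for bounded $t$.

\begin{lem}\label{small}
For all small $t>0$, the zeros of $\eta(t,\cdot)$ are simple, and their number is a constant $\cZ_0$. We have $\cZ_0\leq4$ if $x_0<0$, and $\cZ_0\leq3$ if $x_0>0$. When equality holds, the second zero from the right is upward and tends to $m$ as $t\to0$, while the third zero from the right is downward and tends to a point of $(0,m)$.
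\end{lem}

\begin{proof}
{\bf Step 1.} There are no zeros near $(0,\chi(0))$.

If $x_0<0$, then $\eta\to-V(0,0)<0$ at this point. If $0<x_0<m$, then $\eta\to e^{x_0}-1>0$. If $x_0>m$, then $V\leq0<v$ near this point, by Lemma \ref{Vbasic}(i).

\smallskip\noindent
{\bf Step 2.} The zeros of $\eta_0:=v_0-V(0,\cdot)$ in $(\chi(0),\infty)\setminus\{m\}$ are simple. At most one is upward if $x_0<0$, and none is upward if $x_0>0$.

For $x>m$ we have $\eta_0=-V(0,\cdot)$, and any zero is downward by Lemma \ref{Vbasic}(i). On $(0,m)$ we have $\eta_0=-(V(0,\cdot)+\lambda)$.

Let $x_0<0$. The function $V(0,\cdot)+\lambda$ is a linear combination of exponentials. Their exponents satisfy
\[
\beta-a\ <\ \{\beta-b,\ 0\}\ <\ 1\ <\ \beta+b\ <\ \beta+a,
\]
and the coefficients have the signs $-,\{+,+\},-,-,+$ in this order. By Descartes' rule of signs for exponential sums, there are at most three real zeros. One lies to the left of $x_0$, since the function tends to $-\infty$ as $x\to-\infty$ and equals $\lambda(x_0)>0$ at $x_0$. So $\eta_0$ has at most two zeros in $(0,m)$. They are simple by (c), and so at most one is upward.

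Let $0<x_0<m$. At a zero of $\eta_0$ in $(x_0,m)$ we have $V=e^x-1>0$. Since $\beta,a>1/2$ and $\xi<x$, Lemma \ref{Vbasic}(ii) gives
\[
\frac{V_x}V>\frac12+\frac12\coth\frac x2=\frac{e^x}{e^x-1}.
\]
Hence this zero is downward.

\smallskip\noindent
{\bf Step 3.} Near $(0,m)$, the zeros with $x<m$ are upward, those with $x>m$ are downward, and there are none with $x=m$.

Let $(t_j,x_j)\to(0,m)$ be zeros of $\eta$. By Lemma \ref{initial}(iii), $\Gamma_j:=\Gamma(t_j,x_j-m)$ is bounded. This forces $|x_j-m|/\sqrt{t_j}\to\infty$. Along a subsequence with $x_j<m$ we then have $\Gamma_j/k\to V(0,m)-(e^m-1)$, and along one with $x_j>m$ we have $\Gamma_j/k\to V(0,m)$. These limits are nonzero by (a), and so they are positive. The second formula of Lemma \ref{initial}(iii) now gives $\eta_x(t_j,x_j)\to+\infty$ in the first case and $\eta_x(t_j,x_j)\to-\infty$ in the second.

\smallskip
By these steps and Lemma \ref{initial}(ii), all the zeros are simple for small $t$, and their number is constant. Upward and downward zeros alternate, so near $m$ there is at most one of each kind. In total there are at most two upward zeros if $x_0<0$, and at most one if $x_0>0$. The bounds on $\cZ_0$ follow from \eqref{left} and the negativity of $\eta$ for large $x$.

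In the case of equality, the last upward zero is the one near $m$, and it is followed by exactly one zero. The zero before it is downward, so by Step 3 it stays away from $m$. It therefore tends to a zero of $\eta_0$ in $(0,m)$.
\end{proof}

Since $s(t)-L(t)\to\infty$ and $x_0\neq0$, condition (b) shows that $s-L$ has finitely many zeros $t_1<\dots<t_J$, all simple. We call them the {\it crossing times}. The next lemma is our version of the argument in \cite[Section 3.1]{DWZ}.

\begin{lem}\label{count}
We have $J\leq\cZ_0$. If $J=\cZ_0$, then all the zeros of $\eta$ in $\{t>0,\ x>\chi(t)\}$ are simple, and they form $J$ smooth curves $\zeta_1<\dots<\zeta_J$. The curve $\zeta_j$ is defined on $(0,t_j)$, and $\zeta_j(t)\to s(t_j)$ as $t\to t_j$.
\end{lem}

\begin{proof}
On each time interval free of crossing times, Lemma \ref{zero} applies on $[\chi(t),R]$ with $R$ large, because of \eqref{left}. At a crossing time, \eqref{stefan} and \eqref{wave} give
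\[
\eta(t_j,s(t_j))=0,\qquad \eta_x(t_j,s(t_j))=-\lambda(s(t_j))\,(s-L)'(t_j)\neq0.
\]
Suppose that $(s-L)'(t_j)>0$; the other case is symmetric. Choose $\rho>0$ small. For $t$ close to $t_j$, we have $\eta_x<0$ on $[\chi(t),s(t_j)+\rho]$, and $\eta<0$ at the right end of this interval. By \eqref{left}, the interval contains exactly one zero for $t<t_j$, and none for $t>t_j$. This zero tends to $s(t_j)$ as $t$ increases to $t_j$. On $[s(t_j)+\rho,R]$, Lemma \ref{zero} applies across $t_j$.

Thus $\cZ$ drops by at least one across each crossing time, and $J\leq\cZ_0$. A degenerate zero in $\{x>\chi(t)\}$, at a crossing time or at any other time, would cause a further drop. So there is no such zero when $J=\cZ_0$. The implicit function theorem then gives the curves, and at each crossing time it is the leftmost one that ends.
\end{proof}

We now apply this at a point of concavity. Denote
\[
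\kappa(t):=-s'(t),\qquad y(t):=s(t)+t\kappa(t).
\]
The tangent to the free boundary at time $t_*$ is the line $x=y(t_*)-\kappa(t_*)t$.

\begin{lem}\label{curves}
Suppose that $\kappa'(t_*)>0$. Let $L(t)=x_0-\kappa(t_*)t$ be admissible, with $x_0<y(t_*)$ close to $y(t_*)$. Then there exist times $t_-<t_*<t_+$, which tend to $t_*$ as $x_0\to y(t_*)$, and continuous functions $\zeta_\pm$ on $[0,t_\pm]$ such that
\[
\zeta_-(0)<m=\zeta_+(0),\qquad \zeta_\pm(t_\pm)=s(t_\pm).
\]
Moreover, for $0<t<t_\pm$ we have $\zeta_\pm(t)>\chi(t)$, and
\begin{equation}\label{along}
v=V>0,\qquad \pm(v_x-V_x)>0\qquad\mbox{at }(t,\zeta_\pm(t)).
\end{equation}
\end{lem}

\begin{proof}
The function $s(t)+\kappa(t_*)t$ has a nondegenerate local maximum at $t_*$, with value $y(t_*)$. Hence there are consecutive crossing times $t_-<t_*<t_+$ near $t_*$, with $s>L$ between them. Since $s>L$ for large $t$, there is a further crossing time after $t_+$. If $x_0<0$, there is also one before $t_-$.

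So $J\geq4$ if $x_0<0$, and $J\geq3$ if $x_0>0$. By Lemmas \ref{small} and \ref{count}, equality holds, $J=\cZ_0$, $t_-=t_{J-2}$ and $t_+=t_{J-1}$. We take $\zeta_-=\zeta_{J-2}$ and $\zeta_+=\zeta_{J-1}$. Lemma \ref{small} gives their limits at $t=0$ and the sign of $\eta_x$ on them for small $t$. This sign cannot change, because the zeros stay simple.
\end{proof}

\begin{lem}\label{two}
Suppose that $t'<t''$, $\kappa'(t')>0$ and $\kappa'(t'')>0$. Then

{\rm (i)} $\kappa(t')\neq\kappa(t'')$;

{\rm (ii)} if $y(t')<0$ and $y(t'')<0$, then $\kappa(t')<\kappa(t'')$.
\end{lem}

\begin{proof}
Apply Lemma \ref{curves} at $t'$ and at $t''$, with lines $L_1,L_2$ and waves $V_1,V_2$. Let $\zeta_+$, defined on $[0,t_+]$, belong to $L_1$, and let $\zeta_-$, defined on $[0,t_-]$, belong to $L_2$. We may assume that $t_+<t_-$. Then
\[
\zeta_-(0)<m=\zeta_+(0),\qquad \zeta_-(t_+)>s(t_+)=\zeta_+(t_+).
\]
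So the two curves meet at some time in $(0,t_+)$. The meeting point lies to the right of both lines, and by \eqref{along} we have there
\begin{equation}\label{meet}
V_1=V_2>0,\qquad \partial_xV_1<v_x<\partial_xV_2.
\end{equation}
If $\kappa(t')=\kappa(t'')$, the first relation and Lemma \ref{Vbasic}(ii) give $L_1\equiv L_2$, which contradicts the second. If $y(t'),y(t'')<0$, then both lines stay in $\{x<0\}$ for $t\geq0$. In this case \eqref{meet} and Lemma \ref{steep} rule out $\kappa(t')>\kappa(t'')$.
\end{proof}

\begin{lem}\label{flat}
The function $\kappa$ is not constant on any interval.
\end{lem}

\begin{proof}
Otherwise $s$ coincides with a line $L$ on an open interval $I$. Let $V$ be the wave of $L$. By \eqref{stefan} and \eqref{wave}, $v-V$ and its $x$-derivative vanish on this line for $t\in I$. Extended by zero to $x<L(t)$, the function $v-V$ solves $\eta_t=\cL\eta$ in $I\times\R$. It is therefore analytic in $x$, and vanishes identically. This is impossible, since $v$ is bounded as $x\to\infty$ and $V$ is not.
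\end{proof}

\subsection{Proof of Theorem \ref{dich}}

By Lemma \ref{flat}, it suffices to show that $\kappa$ is either nonincreasing, or nonincreasing, nondecreasing and nonincreasing on three successive intervals.

\smallskip\noindent
{\bf Step 1.} We claim that
\begin{equation}\label{once}
\big(\kappa(t_1),\kappa(t_2)\big)\cap\big(\kappa(t_3),\kappa(t_4)\big)=\emptyset\quad\mbox{ if } 0<t_1<t_2\leq t_3<t_4,
\end{equation}
where an interval with its endpoints in the wrong order is empty. Otherwise, by Sard's theorem, the intersection contains a regular value of $\kappa$. This value is taken with $\kappa'>0$ both in $(t_1,t_2)$ and in $(t_3,t_4)$, contrary to Lemma \ref{two}(i).

Theorem \ref{known}(i) gives $\limsup_{t\to0}\kappa(t)=\infty$ and $\liminf_{t\to\infty}\kappa(t)=0$. The first of these and \eqref{once} imply that $\kappa(t)\to\infty$ as $t\to0$.

\smallskip\noindent
{\bf Step 2.} We show that the open set
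\[
\mathcal O:=\Big\{t>0:\ \kappa(t)>\min_{(0,t]}\kappa\Big\}
\]
has at most one component.

The running minimum of $\kappa$ is constant on each component. By Step 1, a component therefore has the form $(t_a,t_b)$ with $0<t_a<t_b<\infty$, and $\kappa>\kappa(t_a)=\kappa(t_b)$ inside it. Moreover,
\[
y(t_a)=\int_0^{t_a}\big(\kappa(t_a)-\kappa(t)\big)\,dt<0.
\]
Hence there are points arbitrarily close to $t_a$ at which $\kappa'>0$ and $y<0$.

Suppose that there are two components, with left endpoints $t_a<\tilde t_a$. Then $\kappa(t_a)\geq\kappa(\tilde t_a)$. Equality contradicts \eqref{once}, since $\kappa$ rises above this common value in both components. Strict inequality contradicts Lemma \ref{two}(ii).

\smallskip\noindent
{\bf Step 3.} If $\mathcal O$ is empty, then $\kappa$ is nonincreasing, and case (i) happens. Otherwise $\mathcal O=(t_a,t_b)$, and $\kappa$ is nonincreasing on $(0,t_a]$ and on $[t_b,\infty)$. Let $t_c$ be a maximum point of $\kappa$ in $[t_a,t_b]$.

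If $\kappa(t)>\kappa(t')$ for some $t_a<t<t'<t_c$, then the times $t_a,t,t',t_c$ violate \eqref{once}. If $\kappa(t)<\kappa(t')$ for some $t_c<t<t'<t_b$, then the times $t_a,t_c,t,t'$ violate it. So $\kappa$ is nondecreasing on $[t_a,t_c]$ and nonincreasing on $[t_c,\infty)$, and case (ii) happens. \qed

\section{The return of convexity}

In this section we prove Theorem \ref{convex}. The main point is the following estimate, which holds for all times.

\begin{lem}\label{barrier}
If $\Lambda\geq6$, then $u_x(t,m/2)\leq0$ for every $t>0$.
\end{lem}

\begin{proof}
Let $j:=\max\{1,\sqrt m\}$, so that
\begin{equation}\label{Dm}
Dm=\Lambda j\geq6j.
\end{equation}
The Green function of $u_t=u_{xx}+Au_x$ on the half line $x>0$ is
\[
G(t,x;z)=g(t,x+At-z)\big(1-e^{-xz/t}\big).
\]
Since $s\leq0$, it follows from \eqref{ueq} and \eqref{mu} that $u=u_0+u_1+u_2$ for $x>0$, where
\begin{align*}
u_0(t,x)&=\int_0^t\frac x{t'}\,g(t',x+At')\,u(t-t',0)\,dt',\\
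u_1(t,x)&=\int_0^mG(t,x;z)\,e^{-\eps z}(1-e^{-z})\,dz,\\
u_2(t,x)&=M\,G(t,x;m).
\end{align*}
Only $u_0$ depends on the free boundary.

\smallskip\noindent
{\bf Step 1.} We have $\partial_xu_0\leq0$ at $x=m/2$.

Indeed, $u(\cdot,0)\geq0$, and the logarithmic $x$-derivative of the kernel is at most $1/x-A/2$. This is negative at $x=m/2$, because $Am>Dm\geq6$.

\smallskip\noindent
{\bf Step 2.} We show that
\begin{equation}\label{u1}
\partial_xu_1\leq-\frac jm\,u_1\qquad\mbox{at }x=m/2.
\end{equation}

Write $u_1=e^{-Ax/2-A^2t/4}\,\tilde u$. Then $\tilde u$ solves the heat equation on $x>0$ with zero boundary value and initial value
\[
\tilde u_0(z)=e^{(1-D)z/2}(1-e^{-z})\mathbf 1_{(0,m)}(z).
\]
If $D<1$, put $\omega=(1-D)/2$ and $\varphi(z)=\sinh\omega z$. If $D\geq1$, put $\omega=0$ and $\varphi(z)=z$. In both cases $\tilde u_0/\varphi$ is nonincreasing, and $e^{\omega^2t}\varphi(x)$ solves the same equation and boundary condition.

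Consequently $\tilde u(t,x)/(e^{\omega^2t}\varphi(x))$ is the mean of $\tilde u_0/\varphi$ with respect to the probability density on $z>0$ proportional to
\[
e^{-z^2/4t}\sinh(xz/2t)\,\varphi(z).
\]
For $x'>x$, the ratio $\sinh(x'z/2t)/\sinh(xz/2t)$ increases in $z$. So this mean is nonincreasing in $x$, and
\[
\frac{\partial_xu_1}{u_1}\leq-\frac A2+\frac{\varphi'(x)}{\varphi(x)}\leq-\frac A2+\omega+\frac1x.
\]
The number $A/2-\omega$ equals $\eps$ if $D<1$ and $A/2$ if $D\geq1$, so it exceeds $D/2$. Since $Dm/2-2\geq3j-2\geq j$, we obtain \eqref{u1}.

\smallskip\noindent
{\bf Step 3.} We compare $\partial_xu_2$ with $u_1$ at $x=m/2$.

Using $e^z-1\geq z$, we find
\begin{equation}\label{u2}
\frac{\partial_xu_2}{u_2}=\frac{m-x}{2t}-\frac A2+\frac{m/t}{e^{xm/t}-1}\leq\theta:=\frac m{4t}-\frac A2+\frac2m.
\end{equation}
If $\theta\leq0$, the lemma follows from Steps 1 and 2. Assume that $\theta>0$, and put $z=m(1-\rho)$ with $0<\rho<1$. The concavity of $1-e^{-z}$ gives
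\[
e^{-\eps z}(1-e^{-z})\geq MD\,(1-\rho)\,e^{\eps m\rho}
\]
and
\begin{align*}
\frac{G(t,m/2;z)}{G(t,m/2;m)}&\geq(1-\rho)\exp\Big(\frac{m^2\rho(1-\rho)}{4t}-\frac{Am\rho}2\Big)\\
&=(1-\rho)\exp\Big((m\theta-2)\rho(1-\rho)-\frac{Am\rho^2}2\Big).
\end{align*}
By \eqref{const} and \eqref{Dm},
\begin{align*}
\eps m\rho-2\rho(1-\rho)-\frac{Am\rho^2}2&\geq(Dm-2)\rho(1-\rho)-\frac{m\rho^2}2\\
&\geq4j\rho(1-\rho)-\frac{j^2\rho^2}2.
\end{align*}
We also have $e^{m\theta\rho(1-\rho)}\geq e\,m\theta\rho(1-\rho)$. Combining these bounds, we arrive at
\[
\frac{u_1}{u_2}\geq e\,\theta Dm^2I,\qquad I:=\int_0^1\rho(1-\rho)^3e^{4j\rho(1-\rho)-j^2\rho^2/2}\,d\rho.
\]
Restrict the integral to $\rho\leq1/j$ and substitute $\rho=z/j$. For the probability density $20z(1-z)^3$ on $(0,1)$, the means of $z(1-z)$ and $z^2$ are $4/21$ and $1/7$. Jensen's inequality therefore yields
\[
j^2I\geq\int_0^1z(1-z)^3e^{4z(1-z)-z^2/2}\,dz\geq\frac1{20}\,e^{16/21-1/14}>\frac{\sqrt e}{20}.
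\]
Hence
\[
\frac jm\,u_1\geq e\,j\,(Dm)\,I\,\theta u_2\geq\frac{6e^{3/2}}{20}\,\theta u_2>\theta u_2.
\]
With \eqref{u1}, \eqref{u2} and Step 1, this proves the lemma.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{convex}}]
Suppose that $\kappa'(t_*)>0$ for some $t_*>0$. The curve $\zeta_+$ of Lemma \ref{curves} runs from $x=m$ to $x=s(t_+)<0$. So it passes through $x=m/2$ at some time in $(0,t_+)$. At that point, \eqref{along} and Lemma \ref{Vbasic}(ii) give
\[
v_x>V_x>\gamma V=\gamma v.
\]
This means that $u_x>0$, contrary to Lemma \ref{barrier}.

Hence $s''\geq0$, and by Lemma \ref{flat} the function $s$ is strictly convex. So is $B=B(0)e^s$.
\end{proof}

\section{Proof of Theorem \ref{nonconvex}}

We first rewrite the Stefan condition as a first passage identity, and then treat two ranges of the parameters separately. Put
\[
h(t):=-s(t),\qquad H(h):=\int_0^he^{\eps z}(e^z-1)\,dz,\qquad F(t):=H(h(t)).
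\]
Since $H(h)\geq h^2/2$ and $h<h_\infty:=\ln(1+1/\eps)$, we have
\begin{equation}\label{Fbounds}
\frac{h(t)^2}2\leq F(t)\leq H(h_\infty)=\frac1{\eps\gamma}.
\end{equation}
Under $\PP_x$, let $X_t=x-At+\sqrt2\,W_t$, and let $T$ be the first time that $X_t\leq s(t)$.

\begin{lem}\label{balance}
{\rm (i)} $F(t)=\int\PP_x(T\leq t)\,\mu(dx)$ for all $t>0$.

{\rm (ii)} If $B$ is convex, then $1/F$ is convex on $(0,\infty)$.
\end{lem}

\begin{proof}
Let $U(t,x)=\int g(t,x+At-z)\,\mu(dz)$. Multiplying \eqref{rep} by $e^{-\gamma x}$, we obtain
\[
U(t,x)-u(t,x)=\int_0^tg\big(t-t',x+A(t-t')-s(t')\big)\,dF(t').
\]
Integration in $x$ gives $\int u(t,x)\,dx=\mu(\R)-F(t)$.

Let $u^\sharp(t,\cdot)$ be the density of $X_t$ on $\{T>t\}$, when $X_0$ is distributed according to $\mu$. Both $U-u$ and $U-u^\sharp$ solve the equation in \eqref{ueq} for $x>s(t)$, equal $U$ on $x=s(t)$, and lie between $0$ and $U$. Both are bounded on bounded time intervals and have zero initial value. By the maximum principle $u=u^\sharp$, and (i) follows.

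For (ii), note that $H''/H'=\gamma+(e^h-1)^{-1}$ is decreasing and larger than $1$. Thus $H'(h)=\int_0^hH''\geq H(h)H''(h)/H'(h)$, and so
\[
1+\frac{H''}{H'}\leq\frac{2H'}H.
\]
This says that $e^hH'/H^2$ is nonincreasing in $h$. Equivalently, $1/H(h)$ is a convex increasing function of $e^{-h}=B/B(0)$. Its composition with a convex function is convex.
\end{proof}

We will repeatedly use three elementary bounds. Since $s\leq0$, the reflection principle gives
\begin{equation}\label{tail}
\PP_m(T\leq t)\leq e^{-(m-At)^2/4t}\qquad\mbox{if }At\leq m.
\end{equation}
Also
\begin{equation}\label{end}
\PP_x(T\leq t)\geq\PP_x(X_t\leq-h(t)),\qquad \PP_x(T>t)\leq\PP_x(X_t>-h_\infty).
\end{equation}

In the next two lemmas we consider a sequence of parameters $(k,\ell)$, and we suppress its index. Limits are taken along the sequence, and all estimates are meant for its terms from some point on. The letters $C,C_i,c_i$ denote positive constants that do not depend on the term.

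\begin{lem}\label{caseI}
There is no sequence with $\ell\min\{m,m^2\}\to0$ for which every $B$ is convex.
\end{lem}

\begin{proof}
Suppose that there is one. By \eqref{const}, $\eps m\leq\ell m$ when $m\geq1$, and $\eps m\leq\ell m^2+\sqrt{\ell m^2}$ when $m\leq1$. Hence $\eps m\to0$. Put
\[
t_*:=\min\{m^2,m/A\},\qquad \nu(t):=\frac{m-At}{\sqrt{2t}}.
\]
Then $0\leq\nu(t_*)\leq1$ and $M/t_*\to\infty$. For each term of the sequence, $Me^{-\nu(t)^2/2}/t\to0$ as $t\to0$. So there is $t_1\in(0,t_*)$ such that, with $\nu_1=\nu(t_1)$,
\begin{equation}\label{t1}
Me^{-\nu_1^2/2}=t_1.
\end{equation}
Since $e^{\nu_1^2/2}\geq M/t_*$, we have $\nu_1\to\infty$.

\smallskip\noindent
{\bf Step 1.} $F(t_1)\leq C_1t_1$.

By \eqref{tail} and \eqref{t1}, the atom of $\mu$ contributes at most $t_1$ to $F(t_1)$. The density of $\mu$ is at most $\min\{x,1\}$, and $T\leq t_1$ implies
\[
x\leq R:=At_1+\sqrt2\max_{[0,t_1]}(-W).
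\]
Here $At_1\leq t_1+2\eps m\sqrt{t_1}$. So the density contributes at most $\min\{\E R^2,\E R\}\leq Ct_1$.

\smallskip\noindent
{\bf Step 2.} $F(t_1/2)\geq c_1t_1$.

Let $t=t_1/2$ and $\rho=\max\{t,\sqrt t\}$, so that $\rho\leq m$. Step 1 and \eqref{Fbounds} give $h(t)\leq C\sqrt t$. For $x\leq\rho$ we have $x-At\leq\sqrt t$, and hence $\PP_x(T\leq t)\geq c_2$ by \eqref{end}. Since $\eps m\to0$, the density of $\mu$ is at least $\frac14\min\{x,1\}$ on $(0,m)$. As $\int_0^\rho\min\{x,1\}\,dx\geq t/2$, the claim follows.

\smallskip\noindent
{\bf Step 3.} Let $\delta=c_1/(4C_1)$ and $t_2=(1+\delta)t_1$. The convexity of $1/F$ gives
\[
\frac1{F(t_2)}\geq\frac1{F(t_1)}-\frac{2\delta}{F(t_1/2)}\geq\frac1{2C_1t_1}.
\]
Thus $F(t_2)\leq2C_1t_1$, and $h(t_2)\leq C_2\sqrt{t_1}$ by \eqref{Fbounds}. Keeping only the atom of $\mu$, we deduce from \eqref{end} and \eqref{t1} that
\[
2C_1\geq\frac{F(t_2)}{t_1}\geq e^{\nu_1^2/2}\;\PP\Big(W_1\geq\frac{\nu_1+C_2}{\sqrt{1+\delta}}\Big).
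\]
The right side tends to $\infty$, because $\nu_1\to\infty$ and $\delta>0$ is fixed. This contradiction proves the lemma.
\end{proof}

\begin{lem}\label{caseII}
There is no sequence with $\Lambda\to0$ and $\ell\min\{m,m^2\}\geq c_0>0$ for which every $B$ is convex.
\end{lem}

\begin{proof}
Suppose that there is one. We have $D\geq\frac12\ell\min\{m,1\}$, so $m\leq1$ would give $\Lambda\geq c_0/2$. Hence $m>1$ and $\ell/2\leq D<\eps<\ell$. It follows that
\[
\eps\sqrt m\to0,\qquad \eps m\geq c_0/2,\qquad m\to\infty,
\]
\[
A\to1,\qquad h_\infty\leq C\ln m,\qquad M\geq\frac{e^{-\eps m}}{2\eps}.
\]
Put $d:=(\sqrt m/\eps)^{1/2}$. Then $d/\sqrt m\to\infty$, $\eps d\to0$ and $d/m\to0$. We compare the values of $F$ at the three times
\[
t_1=\frac mA-2d,\qquad t_2=\frac mA-d,\qquad t_3=\frac mA+d.
\]

By \eqref{tail} and \eqref{end}, $\PP_m(T\leq t_2)\to0$ and $\PP_m(T>t_3)\to0$. Therefore
\begin{equation}\label{fast}
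F(t_3)-F(t_2)\geq(1-o(1))M.
\end{equation}
Next, the event $T>t_1$ implies $x>m-R$, where $R:=2Ad+h_\infty+\sqrt2\,W_{t_1}$. We have $\E R^2\leq Cd^2$ and $\E e^{2\eps R}\to1$. So
\[
\int_0^me^{-\eps x}\,\PP_x(T>t_1)\,dx\leq e^{-\eps m}\,\E\big[R^+e^{\eps R}\big]\leq Cd\,e^{-\eps m}=o(M).
\]
Together with $\PP_m(T\leq t_2)\to0$, this gives
\begin{equation}\label{slow}
F(t_2)-F(t_1)=o(M).
\end{equation}
Finally, for $x\leq m/2$ we have $\PP_x(T\leq t_1)\geq\PP(R\leq m/2)\geq1/2$. Since $\eps m\geq c_0/2$, it follows that $F(t_1)\geq c_1/\eps$. By \eqref{Fbounds}, $F(t_3)/F(t_1)\leq1/c_1$.

The convexity of $1/F$ means that
\[
\frac1{F(t_2)}-\frac1{F(t_3)}\leq2\Big(\frac1{F(t_1)}-\frac1{F(t_2)}\Big).
\]
Hence $F(t_3)-F(t_2)\leq2c_1^{-1}\big(F(t_2)-F(t_1)\big)$, which contradicts \eqref{fast} and \eqref{slow}.
\end{proof}

\begin{proof}[{\bf Completion of the proof of Theorem \ref{nonconvex}}]
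Convexity of $\ln B$ implies convexity of $B$. So if the theorem fails, there is a sequence of parameters with $\Lambda\to0$ for which every $B$ is convex. Along a subsequence, $\ell\min\{m,m^2\}$ either tends to $0$ or has a positive lower bound. The first possibility is excluded by Lemma \ref{caseI}, and the second by Lemma \ref{caseII}.
\end{proof}

\end{document}
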